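# Real stability of alternating-sign Coxeter mapping classes from the intersection form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hironaka and Liechti proved that every homological eigenvalue of an alternating-sign Coxeter mapping class is real and positive. We give a proof in a few lines, valid for the product of any positive multitwist with any negative multitwist. It consists of pairing the eigenvalue equation twice under the intersection form. It uses no Coxeter transformation, no matrices and no spectral theorem, and it exhibits each eigenvalue other than 1 as a ratio of two sums of squares. We also deduce the sharp dilatation bound $(3+\sqrt5)/2$ without interlacing.

## 1. Introduction

Let $S$ be a compact oriented surface, possibly with boundary. A *multicurve* $A$ is a finite set of pairwise disjoint simple closed curves on $S$. Write $T_A$ for the product of the positive Dehn twists about these curves. For two multicurves $A$ and $B$, put
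$$
\phi=T_AT_B^{-1},
$$
and let $\Delta(t)$ be the characteristic polynomial of $\phi$ on $H=H_1(S;\mathbb C)$.

The *alternating-sign Coxeter mapping classes* of Hironaka and Liechti [HL] are a special case. For these, the curves intersect according to a connected bipartite graph $\Gamma$ with parts $A$ and $B$, and their complement consists of discs and boundary-parallel annuli. The main theorem of [HL] (Theorem 3, in the numbering of the arXiv version) says that all roots of $\Delta$ are then real and positive. In particular, this holds for the Alexander polynomials of alternating Coxeter links. We prove it with no hypothesis on the multicurves.

**Theorem 1.** *For any multicurves $A$ and $B$, every eigenvalue of $T_AT_B^{-1}$ on $H_1(S;\mathbb C)$ is real and positive.*

The minimum dilatation theorem [HL, Theorem 7] follows from the next statement.

**Theorem 2.** *If some $a\in A$ and $b\in B$ have nonzero algebraic intersection number, then $T_AT_B^{-1}$ has a homological eigenvalue at least $(3+\sqrt5)/2$.*

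### Previous proofs

Lyubich and Murasugi [LM] proved real-rootedness for two-bridge knots whose even continued fraction alternates in sign. Hirasawa and Murasugi [HM] used Seifert matrices to treat a larger class, which includes the alternating Coxeter links. Hironaka and Liechti simplified the proof for these links and extended it to mapping classes. Theirs is the simplest published proof I know. It has four steps.

1. Build a reflection representation on the auxiliary space $\mathbb R^{V(\Gamma)}$, and compute the block matrices of the two factors of the Coxeter transformation $C=C_+C_-$.
2. Show that $C$ is symmetric, so that its spectrum is real. Determine the sign from the identity $2I+C+C^{-1}=-\operatorname{Adj}(\Gamma)^2$, an analogue of an identity of A'Campo [AC].
3. Show that the natural map $\mathbb R^{V(\Gamma)}\to H_1(S;\mathbb R)$ intertwines $-C$ and $\phi$.
4. Account for the failure of this map to be an isomorphism.

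Step 2 can be shortened by noticing that $-C=C_+C_+^{\mathsf T}$, but the matrix model must still be built and compared with homology. Later work on these and related classes, such as [L] and [LL], also uses matrix models.

### What is new

The contribution is the proof of Theorem 1 in §2. It works directly with one homology class and replaces all four steps by two scalar equations. It also gives the eigenvalue formula (4). The extra generality comes at no cost, although the matrix method could be adapted to give it too.

The individual ingredients are familiar. The second equation in (3) is the standard fact, basic to Krein's theory of symplectic maps, that an eigenvector with eigenvalue off the unit circle is isotropic for the associated Hermitian form [E, Chapter I]. The nonnegative quadratic form attached to a positive multitwist appears, for example, in [A+]. Shin and Strenner [SS] used a different sum-of-squares argument to exclude eigenvalues of modulus one, other than 1, for the matrices in Penner's construction.

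## 2. Proof of Theorem 1

Orient the curves arbitrarily. Let $\langle\cdot,\cdot\rangle$ be the algebraic intersection form, extended complex-bilinearly to $H$. It is skew-symmetric and may be degenerate. Mapping classes preserve it and commute with complex conjugation.

The only other fact we need is the formula for the action of a Dehn twist, $T_ax=x+\langle a,x\rangle a$ (see [FM, §6.3]; we choose the sign of the form to match). Since the curves of a multicurve are disjoint, it gives
$$
T_Ax=x+\sum_{a\in A}\langle a,x\rangle\,a,
\qquad
T_Bx=x+\sum_{b\in B}\langle b,x\rangle\,b. \tag{1}
$$

*Proof of Theorem 1.* Let $\lambda\ne1$ be an eigenvalue of $T_AT_B^{-1}$. Write an eigenvector as $T_Bx$, so that $x\neq0$ and
$$
T_Ax=\lambda\,T_Bx. \tag{2}
$$
By skew-symmetry, $\langle x,\bar x\rangle=i\sigma$ with $\sigma$ real. Put
$$
p=\sum_{a\in A}|\langle a,x\rangle|^2,\qquad q=\sum_{b\in B}|\langle b,x\rangle|^2 .
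$$
Pair (2) with $\bar x$, using (1). Then pair each side of (2) with its own conjugate, using invariance of the form. This gives
$$
p+i\sigma=\lambda\,(q+i\sigma),\qquad \sigma=|\lambda|^2\sigma. \tag{3}
$$
If $\sigma\ne0$, the second equation gives $|\lambda|=1$. Taking absolute values in the first gives $p=q$, and hence $\lambda=1$, a contradiction.

So $\sigma=0$ and $p=\lambda q$. The numbers $p$ and $q$ are not both zero, since otherwise (2) would read $x=\lambda x$. As $\lambda\ne0$, neither is zero, and
$$
\lambda=\frac pq=\frac{\sum_{a\in A}|\langle a,x\rangle|^2}{\sum_{b\in B}|\langle b,x\rangle|^2}>0. \qquad\blacksquare \tag{4}
$$

### The statement for links

An alternating Coxeter link bounds a surface $S$ built as follows. Start with a planar disc, called the filled planar realization of $\Gamma$ in [HL]. Plumb positive Hopf bands along disjoint horizontal arcs, and then negative Hopf bands along disjoint vertical arcs. The cores of the two families of bands form multicurves $A$ and $B$.

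We use two classical facts.

- Plumbing a Hopf band to a fibre surface gives a fibre surface. Its monodromy is the old one composed with the Dehn twist, of the sign of the band, about the core of the band [St, G].
- The Alexander polynomial of a fibred link is, up to a unit, the characteristic polynomial of its homological monodromy [R].

Thus the link is fibred, its monodromy is conjugate to $T_AT_B^{-1}$, and its Alexander polynomial is $\Delta$. By Theorem 1 its roots are real and positive. This completes the proof of [HL, Theorem 3].

## 3. The minimum dilatation

The proof of Theorem 2 combines Theorem 1 with the fact that a nonzero integer has absolute value at least 1. This is a classical device for totally real algebraic integers; compare [HS].

*Proof of Theorem 2.* Write (1) as $T_A=1+P$ and $T_B=1+Q$. Disjointness gives $P^2=Q^2=0$. Hence $\phi=(1+P)(1-Q)$, $\det\phi=1$ and $\operatorname{tr}P=\operatorname{tr}Q=0$. Since
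$$
PQx=\sum_{a,b}\langle b,x\rangle\langle a,b\rangle\,a,
$$
we obtain
$$
\operatorname{tr}\phi=\dim H-\operatorname{tr}(PQ)=\dim H+\sum_{a,b}\langle a,b\rangle^2>\dim H .
$$
So not every eigenvalue equals 1. Write $\Delta(t)=(t-1)^kf(t)$, where $f\in\mathbb Z[t]$ is monic and nonconstant and $f(1)\ne0$. The roots $\lambda_1,\dots,\lambda_r$ of $f$ have product 1, so
$$
\prod_{j=1}^r\bigl(\lambda_j+\lambda_j^{-1}-2\bigr)
=\prod_{j=1}^r\frac{(1-\lambda_j)^2}{\lambda_j}
=f(1)^2\ge1 .
$$
By Theorem 1 every factor is a positive real number. Therefore some eigenvalue $\lambda$ satisfies $\lambda+\lambda^{-1}\ge3$, that is,
$$
\max(\lambda,\lambda^{-1})\ge\frac{3+\sqrt5}{2}.
$$

It remains to see that $\lambda^{-1}$ is also an eigenvalue. Let $\phi y=\lambda y$ with $y\ne0$. The functional $\langle y,\cdot\rangle$ is nonzero, since otherwise (1) would give $\phi y=y$. For all $z\in H$ it satisfies
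$$
\langle y,\phi z\rangle=\langle\phi^{-1}y,z\rangle=\lambda^{-1}\langle y,z\rangle .
$$
So $\lambda^{-1}$ is an eigenvalue of the dual map, and hence of $\phi$. $\blacksquare$

**Corollary 3** ([HL, Theorem 7]). *Among alternating-sign Coxeter mapping classes whose graph has at least two vertices, the minimum homological dilatation and the minimum geometric dilatation both equal $(3+\sqrt5)/2$. They are attained by the monodromy of the figure-eight knot.*

*Proof.* The graph has an edge, so Theorem 2 bounds the homological dilatation from below. These classes are pseudo-Anosov by Thurston's construction, and the geometric dilatation of a pseudo-Anosov class is at least its homological spectral radius (see [FM]).

For a single edge, take the one-holed torus with $\langle a,b\rangle=1$. By (1), $T_aT_b^{-1}$ acts as
$$
\begin{pmatrix}2&1\\1&1\end{pmatrix}.
$$
This is the figure-eight monodromy. It is induced by the linear Anosov map with this matrix, so both dilatations equal $(3+\sqrt5)/2$. $\blacksquare$

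## 4. Complements

Nothing in this section is needed for the proofs above.

**The other results of [HL].** The trapezoidal property of $\Delta$ follows from Theorem 1, the reciprocity of $\Delta$ and Newton's inequalities. Bi-orderability of the fundamental group of the mapping torus follows from the theorem of Perron and Rolfsen [PR1, PR2], whose hypothesis is that all homological eigenvalues are real and positive. These deductions are the same as in [HL].

For completeness, here is the standard argument for the interlacing theorem for Coxeter links; I claim no novelty for it. The cores of the $N$ Hopf bands form a basis of $H$. Orient them so that $X=(\langle a,b\rangle)$ is the biadjacency matrix of $\Gamma$. By (1), for $s>0$,
$$
\Delta(s^2)=\det(s^2T_B-T_A)
=\det\begin{pmatrix}(s^2-1)I&-X\\-s^2X^{\mathsf T}&(s^2-1)I\end{pmatrix}.
$$
Multiplying the first block row by $s$ and dividing the first block column by $s$ gives
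$$
\Delta(s^2)=s^N\det\bigl((s-s^{-1})I-\operatorname{Adj}(\Gamma)\bigr).
$$
So the increasing diffeomorphism $t\mapsto t^{1/2}-t^{-1/2}$ from $(0,\infty)$ to $\mathbb R$ takes the roots of $\Delta$ to the adjacency eigenvalues, with multiplicities. By Cauchy's interlacing theorem, the roots interlace when a vertex is added to $\Gamma$.

**Two multitwists of the same sign.** For $T_AT_B$, the computation of §2 gives (3) with $q$ replaced by $-q$. If $|\lambda|\ne1$, then $\sigma=0$ and $\lambda=-p/q<0$. Thus every homological eigenvalue of $T_AT_B$ is negative or lies on the unit circle. This is the surface form of A'Campo's theorem [AC], obtained from the same two equations.

**Why it helps to work on $H$ itself.** Step 4 of the matrix proof cannot be omitted, even for closed surfaces. Take six squares indexed by $(\varepsilon,j)\in\{\pm1\}\times\mathbb Z/3$. Glue $(\varepsilon,j+\varepsilon)$ to the right of $(\varepsilon,j)$, and glue $(-\varepsilon,j)$ above it. The resulting closed surface has 2 vertices, 12 edges and 6 faces, so it has genus 3. Its two horizontal and three vertical core curves fill it, with intersection graph $K_{2,3}$. These five curves cannot span its six-dimensional homology.

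In particular, the cokernel in step 4 need not be generated by boundary-parallel curves, as is asserted in the proof of [HL, Lemma 22]. That lemma remains true, because by (1) the twists act trivially on the cokernel. In the proof of §2 the question does not arise.
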